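# The Efficiency of the Linear Conditional Expectation under Log-Concave Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayes linear analysis, kriging and Kálmán filtering replace the conditional expectation by the *linear conditional expectation* (LCE). We determine, up to a universal constant, how much accuracy this can cost when the joint law is log-concave. Let the unknown take values in a Hilbert space and let the data have effective dimension $d$. For every $k$, on a subspace of linear functionals of codimension less than $k$, the mean squared error of the LCE is within a factor of order $1+d/k$ of the Bayes risk. This order is attained for all integers $k$ and $d$. The proof rests on a conditional form of Bourgain's slicing inequality, which also gives bounds of optimal order for the projections of isotropic convex bodies in every codimension.

**Keywords.** Bayes linear analysis • linear conditional expectation • log-concave measure • slicing problem • moment map

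**Mathematics Subject Classification.** 62C10 • 60E15 • 52A23 • 62J05 • 28C20

## 1 Introduction

Suppose that an unknown $U$ is to be inferred from data $V$, both being square-integrable random variables in separable Hilbert spaces. The estimator with the least mean squared error is $\mathbb E[U|V]$, which depends on the whole joint law. The linear conditional expectation $\mathbb E^{\mathsf A}[U|V]$ needs only means and covariances. In finite dimensions, with $C_V$ invertible,

$$
\mathbb E^{\mathsf A}[U|V]=\mathbb E[U]+C_{UV}C_V^{-1}(V-\mathbb E[V]).
$$

Klebanov, Sprungk and Sullivan (2021) developed the LCE in Hilbert space and treated two situations in which it is exact, namely Gaussian laws and kernel embeddings. For general laws, their Theorem 4.15 compares the two error covariances in one direction:

$$
M:=\operatorname{Cov}\big[U-\mathbb E[U|V]\big]\ \le\ \Lambda:=\operatorname{Cov}\big[U-\mathbb E^{\mathsf A}[U|V]\big]. \tag{1.1}
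$$

Whether the LCE is a *good* substitute is a question about the other direction. Some hypothesis is needed, since a standard normal $V$ and $U=V^2$ give $M=0$ and $\Lambda=2$. We assume log-concavity. This covers linear observations of Gaussian, Laplace and Besov priors, uniform priors on convex sets, and any of these under convex constraints. It requires neither independent coordinates nor a smooth density.

Our main result (Theorem 4.1) is that the compressions of $M$ and $\Lambda$ to any $k$-dimensional subspace $F$ satisfy

$$
(\det M_F)^{1/k}\ \ge\ c\,\frac{k}{k+d}\,(\det\Lambda_F)^{1/k}. \tag{1.2}
$$

Here $c>0$ is universal, and $d$ is the dimension of the data or, for data in Gaussian noise, their effective dimension. Only the value of $c$ can be improved. Thus the LCE loses at most a factor of order $1+d$ on a single quantity of interest. In total risk it loses at most a factor of order $1+d/r$, where $r$ is the effective rank of $\Lambda$. Both $d$ and $r$ are computed from covariances, so a Bayes linear analysis can certify its own efficiency.

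The second contribution is geometric. Behind (1.2) is a conditional slicing inequality (Theorem 4.6), whose case without data is Bourgain's slicing theorem. On the way we show that translating an isotropic log-concave law on $\mathbb R^n$ by $\theta$ moves it by at most $\sqrt{n+1}\,|\theta|$ in total variation. The constant here is asymptotically optimal.

Section 2 reviews earlier work and Section 3 fixes the setting. The results are stated in Section 4, and are applied to inverse problems and filtering in Section 5 and to convex bodies in Section 6. Section 7 lists what remains open. Proofs are collected in Section 8, with supporting material in Appendix A.

## 2 Related Work

The LCE is the basic object of Bayes linear statistics (Goldstein and Wooff, 2007), and Ernst et al. (2015) use it to interpret the ensemble Kálmán filter for non-Gaussian laws. Mollenhauer et al. (2022) study its estimation from samples in Hilbert space. Our subject is the error that remains when the covariances are known exactly.

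A converse to (1.1) is a lower bound on the Bayes risk. The van Trees inequality gives one in terms of the Fisher information of the prior, which is typically infinite under constraints. Aras et al. (2019) remove that obstacle for log-concave priors, with bounds in terms of total variance and total Fisher information of the likelihood. Near-optimality of linear estimators of a functional is known in minimax settings (Donoho, 1994; Foucart and Paouris, 2023). These results do not compare $M$ with $\Lambda$ for a given prior.

The closest known statement is the slicing theorem, proved by Klartag and Lehec (2025a) using a bound of Guan (2024). Its entropic formulation is due to Bobkov and Madiman (2011), and the sharp constant appears in OpenAI (2026b). Together with the chain rule for entropy, it gives (1.2) with an exponential factor $e^{-O(d/k)}$ in place of $k/(k+d)$. Hence the range $k\gtrsim d$ of our theorem, which suffices for Corollaries 5.1 and 5.3, is an easy consequence of slicing. The new difficulty is the range $k\ll d$, where we replace the exponential loss by the optimal linear one. We also use the thin-shell theorem (Klartag and Lehec, 2025b; Chen and Klartag, 2026), but not the Kannan–Lovász–Simonovits inequality (see Bizeul et al., 2026).

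Eskenazis et al. (2026) prove $\int|\nabla f|=O(n)$ for isotropic log-concave densities on $\mathbb R^n$. This bounds each directional derivative by $O(n)$ in $L^1$. Theorem 4.4 improves that to $O(\sqrt n)$ in every direction, and averaging over directions recovers their order.

Our analytic tool is the moment map (Cordero-Erausquin and Klartag, 2015; Klartag, 2014), whose Hessian is a Stein kernel (Fathi, 2019). Lemma A.4 is a form of the tensor estimate in the proof of the logarithmic Brunn–Minkowski inequality by OpenAI (2026a, Lemma 6.1). The strategy of pairing it with a density statement such as Lemma A.5 also comes from that work; see further Liu et al. (2026) and Han and Zhu (2026). We claim no novelty for Appendix A, and include proofs there to have the statements in the form we need, without symmetry. The Gaussian tilts in the proof of Proposition 4.5 are in the spirit of Eldan (2013). To our knowledge, Theorems 4.1, 4.4 and 4.6 are new.

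## 3 Preliminaries and Notation

All Hilbert spaces are real and separable. The covariance operator of $X$ is $C_X$, and $X$ is *isotropic* if it is centred and $C_X=I$. We write $|\cdot|$ for Euclidean norms and for volume, and $\|\cdot\|$ for operator norms. The density of $\mathcal N(0,sI)$ is $\gamma_s$. The letters $c$ and $\kappa$ denote positive universal constants that may change from line to line.

The LCE is the $L^2$-orthogonal projection of $U$ onto the closure of the bounded affine images of $V$. In the terminology of Klebanov et al. (2021), $\Lambda$ in (1.1) is the *average linear conditional covariance*, while $M=\mathbb E[\operatorname{Cov}[U|V]]$.

A random variable in a Hilbert space is *log-concave* if each of its finite-dimensional continuous linear images has a log-concave density on the affine hull of its support (Borell, 1974). Such densities decay exponentially, and we take them upper semicontinuous. We freely use Prékopa's theorem that marginals of log-concave functions are log-concave.

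**Assumption 3.1.** The triple $(U,V_0,S)$ is log-concave and square-integrable in $\mathcal G\oplus\mathbb R^m\oplus\mathcal F$, where $\mathcal G$ and $\mathcal F$ are Hilbert spaces. The data are $V=(V_0,\,S+Z)$, where $Z$ is Gaussian white noise on $\mathcal F$, independent of $(U,V_0,S)$.

More precisely, let $(h_i)$ be an orthonormal basis of $\mathcal F$ with $C_Sh_i=\lambda_ih_i$. One observes $V_0$ and $Y_i=\langle S,h_i\rangle+Z_i$, with independent standard normal $Z_i$. Then $V=(V_0,(2^{-i}Y_i)_i)$ is a square-integrable element of $\mathbb R^m\oplus\ell^2$.

Either part of the data may be absent. Without $S$ we have an arbitrary log-concave pair with $m$-dimensional data. Without $V_0$, the choice $S=AU/\delta$ gives a linear inverse problem with noise level $\delta$.

**Definition 3.2.** The *effective dimension* of the data and, for $\Lambda\ne0$, the *effective rank* of the error are

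$$
d:=m+\sum_i\frac{\lambda_i}{1+\lambda_i},\qquad r:=\frac{\operatorname{tr}\Lambda}{\|\Lambda\|}.
$$

## 4 Efficiency of the Linear Conditional Expectation

### 4.1 The Reverse Covariance Inequality

**Theorem 4.1 (Efficiency of the LCE).** There is a universal $c>0$ such that, under Assumption 3.1, every subspace $F\subseteq\mathcal G$ of dimension $k\ge1$ satisfies

$$
\det M_F\ \ge\ \Big(\frac{ck}{k+d}\Big)^k\det\Lambda_F .
$$

For $g\in\mathcal G$, the numbers $\langle Mg,g\rangle$ and $\langle\Lambda g,g\rangle$ are the risks of the two estimators of $\langle U,g\rangle$. The theorem compares them as follows.

**Corollary 4.2 (Comparison of risks).** Under Assumption 3.1:

(a) $M\le\Lambda\le\kappa(1+d)M$. If $V=V_0$, then $\Lambda\le12(m+2)M$.

(b) For each $k\ge1$ there is a closed subspace of $\mathcal G$ of codimension less than $k$ on which $\langle\Lambda g,g\rangle\le\kappa(1+d/k)\langle Mg,g\rangle$.

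(c) The total risks satisfy

$$
\mathbb E\big\|U-\mathbb E^{\mathsf A}[U|V]\big\|_{\mathcal G}^2\ \le\ \kappa\Big(1+\frac dr\Big)\,\mathbb E\big\|U-\mathbb E[U|V]\big\|_{\mathcal G}^2 .
$$

### 4.2 Sharpness

One family of examples shows that all these bounds have the right order. It is built on the classical comparison of the sample mean with the sample minimum.

**Proposition 4.3.** For all integers $k\ge1$ and $m\ge0$ there is a log-concave pair $(U,V)$ in $\mathbb R^k\times\mathbb R^m$ with

$$
\Lambda=I,\qquad M\le\frac{2k}{k+m}\,I,\qquad \operatorname{tr}(M^{-1}\Lambda)=k+m .
$$

Here $d=m$ and $r=k$. For $k=1$ one has $\Lambda=(m+1)M$.

### 4.3 The Underlying Geometric Inequalities

Theorem 4.1 comes from three finite-dimensional results, each of which is used to prove the next.

**Theorem 4.4 (Translations).** If $X$ has a log-concave density $f$ on $\mathbb R^n$, then for all $\theta\in\mathbb R^n$,

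$$
\tfrac12\int|f(x+\theta)-f(x)|\,dx\ \le\ \sqrt{n+1}\,\big|C_X^{-1/2}\theta\big| .
$$

For independent standard exponential coordinates the left side is $1-e^{-\sum_i|\theta_i|}$. So $\sqrt{n+1}$ cannot be replaced by anything smaller than $\sqrt n$.

Theorem 4.4 is informative only for shifts shorter than $n^{-1/2}$. The next result controls random shifts of any length.

**Proposition 4.5 (Gaussian shifts).** Let $(U,V)$ be isotropic and log-concave in $\mathbb R^k\times\mathbb R^{n-k}$, with a density of the form $\mathbf 1_K(u,v)\,\omega(v)$ for a convex set $K$. If $Z$ is an independent standard Gaussian vector in $\mathbb R^k$, then for all $s>0$,

$$
\mathbb P\big[(U+\sqrt s\,Z,\,V)\in K\big]\ \ge\ \exp\big(-\kappa\sqrt{nks}\,\big).
$$

**Theorem 4.6 (Conditional slicing inequality).** If $(U,V)$ has a log-concave density $f$ on $\mathbb R^k\times\mathbb R^m$, then

$$
\int_{\mathbb R^m}\sup_u f(u,v)\,dv\ \le\ \Big(\kappa\,\frac{k+m}{k}\Big)^{k/2}(\det\Lambda)^{-1/2}.
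$$

For $k=1$ the first factor on the right can be replaced by $\sqrt{m+2}$.

The left side is the expected height of the posterior density. To pass from finite-dimensional data to Assumption 3.1, we simulate the noisy observations by $O(1+d)$ random linear measurements.

## 5 Application to Inverse Problems and Filtering

Whenever $d=O(r)$, Corollary 4.2(c) involves no dimension at all. This is always the case in denoising.

**Corollary 5.1 (Denoising).** Let $S$ be log-concave in $\mathcal F$ and let $V=S+Z$. Then

$$
c\sum_i\frac{\lambda_i}{1+\lambda_i}\ \le\ \mathbb E\big\|S-\mathbb E[S|V]\big\|_{\mathcal F}^2\ \le\ \sum_i\frac{\lambda_i}{1+\lambda_i},
$$

and the right side is the risk of the LCE.

**Example 5.2 (Ill-posed problems).** Observe $AU+\delta Z$, where $U$ is log-concave, $A$ is bounded and $0<\delta\le1/2$. Suppose that $C_U$ and $A^*A$ have a common eigenbasis, with eigenvalues $c_i$ and $a_i^2$. Then $\lambda_i=a_i^2c_i/\delta^2$, and $\Lambda$ has eigenvalues $c_i/(1+\lambda_i)$. Let $\alpha,\beta>0$.

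- If $c_i\asymp i^{-2\alpha-1}$ and $a_i\asymp i^{-\beta}$, then $d\asymp r\asymp\delta^{-2/(2\alpha+2\beta+1)}$. The LCE is within a constant factor of the Bayes risk, uniformly in $\delta$ and in the prior.
- If $c_i\asymp e^{-2\alpha i}$ and $a_i\asymp e^{-\beta i}$, then $d\asymp\log(1/\delta)$ and $r\asymp1$. The LCE loses at most a factor of order $\log(1/\delta)$. The exponential bound mentioned in Section 2 would allow a power of $1/\delta$.

**Corollary 5.3 (Causal filtering).** Let $(S_t)_{0\le t\le T}$ be a real measurable process that is log-concave as an element of $L^2[0,T]$. Observe $dY_t=S_t\,dt+dB_t$, with $B$ an independent Brownian motion. Then the time-integrated mean squared error of the best affine causal filter is at most $\kappa$ times that of the optimal nonlinear filter.

## 6 Application to Projections of Convex Bodies

For a uniform density, the integral in Theorem 4.6 is the relative volume of a projection. The following is therefore a special case of that theorem.

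**Corollary 6.1.** Let $K\subset\mathbb R^n$ be a convex body whose uniform law is isotropic, and let $E$ be a subspace of dimension $k$. Then

$$
|P_{E^\perp}K|\ \le\ (\kappa n/k)^{k/2}\,|K| .
$$

Every hyperplane projection of $K$ has volume at most $\sqrt{n+1}\,|K|$.

The order is optimal. Suppose that $k$ divides $n$, write $[-\sqrt3,\sqrt3]^n$ as a product of $k$ equal cubes, and let $E$ be spanned by their main diagonals. The ratio of the two volumes is then $(n/(12k))^{k/2}$.

## 7 Closing Remarks

For log-concave laws, the worst-case ratio of the linear risk to the Bayes risk has order $1+d/r$. These risks are averages over the prior. The result does not concern minimax risks, and nonlinear forward maps generally destroy the joint log-concavity on which it relies.

We have not found the best constant. Proposition 4.3 suggests that

$$
\operatorname{tr}(M^{-1}\Lambda)\le\dim U+\dim V
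$$

for every log-concave pair with a density. This would give $c=1$ in Theorem 4.1 when $V=V_0$. We leave it as a conjecture.

## 8 Proofs

We begin with a consequence of Appendix A, whose notation is used in its proof.

**Lemma 8.1.** Let $X$ have density $e^{-W}$ on $\mathbb R^n$, where $W$ is smooth and $\varepsilon I\le\nabla^2W\le\varepsilon^{-1}I$ for some $\varepsilon>0$. Let $\phi$ be smooth with $-\nabla^2W\le\nabla^2\phi\le\nabla^2W$. Then for all $\theta\in\mathbb R^n$,

$$
\Big|\mathbb E[\partial_\theta\phi(X)]-\mathbb E\big[\phi(X)\,C_X^{-1}\theta\cdot(X-\mathbb EX)\big]\Big|\le\sqrt n\,\big|C_X^{-1/2}\theta\big| .
$$

**Proof.** By affine invariance, assume that $X$ is isotropic. Put $g=\partial_\theta W-\theta\cdot x$. Integration by parts shows that $g$ is orthogonal to all affine functions and that the left side equals $|\mathbb E[g\phi]|$.

For $\eta\in C_c^\infty$, let $\Sigma,w,J$ be as in Lemma A.4, and put $g_\eta=L(L+1)\eta=\operatorname{div}_\mu w$. Two integrations by parts and the Cauchy–Schwarz inequality give

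$$
\mathbb E[g_\eta\phi]^2=\big(\mathbb E\operatorname{tr}(\Sigma\nabla^2\phi)\big)^2
\le\mathbb E\operatorname{tr}\big(\tau\,\nabla^2\phi\,(\nabla^2W)^{-1}\nabla^2\phi\big)\cdot\mathbb E\operatorname{tr}\big(\Sigma\,\nabla^2W\,\Sigma\,\tau^{-1}\big).
$$

By the hypothesis on $\phi$, the first factor is at most $\mathbb E\operatorname{tr}(\tau\nabla^2W)=\mathbb E[x\cdot\nabla W]=n$. By Lemma A.4, the second is at most $\mathbb E\operatorname{tr}J^2$.

The field $w+\theta$ has the same Jacobian $J$ as $w$, and its weighted divergence is $g_\eta-\partial_\theta W$. So (A.2) gives $\mathbb E\operatorname{tr}J^2\le\mathbb E(g_\eta-\partial_\theta W)^2$. By Lemma A.5 we may let $g_\eta\to g$ in $L^2$, which yields $\mathbb E[g\phi]^2\le n\,\mathbb E(\theta\cdot x)^2=n|\theta|^2$. ∎

**Proof of Theorem 4.4.** The function $W=-\log f$ is an increasing limit of coercive maxima of finitely many affine functions. By dominated convergence we may assume that $W=\max_j\ell_j$ is itself such a maximum.

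Let $\tilde X=(X,T)$ have density $\tilde f(x,t)=e^{-t}\mathbf 1\{t\ge W(x)\}$ on $\mathbb R^{n+1}$. The vector $\tilde\theta=C_{\tilde X}(C_X^{-1}\theta,0)$ has the form $(\theta,b)$ and satisfies $|C_{\tilde X}^{-1/2}\tilde\theta|=|C_X^{-1/2}\theta|$. Write $\partial$ for the derivative along $\tilde\theta$. For $N\ge4$ set

$$
\beta_j=\log\big(1+e^{N(\ell_j(x)-t)}\big),\qquad W_N=t+\sum_j\beta_j+\frac{|x|^2+t^2}{N},\qquad\phi=\sum_j\epsilon_j\beta_j,
$$

where $\epsilon_j$ is the sign of the constant $\partial(\ell_j-t)$. Each $\beta_j$ is convex with bounded Hessian. Hence Lemma 8.1 applies to $\phi$ and the probability density $\tilde f_N\propto e^{-W_N}$, whose expectation we denote by $\mathbb E_N$. Moreover, $\partial\phi=\sum_j|\partial\beta_j|$.

Since $\sum_j\beta_j\ge4(W-t)_+$, we have $(1+|\phi|)e^{-W_N}\le2e^{-W-|t-W|}$. By dominated convergence, $\tilde f_N\to\tilde f$ and $\phi\tilde f_N\to0$ in $L^1$, with any polynomial weight. Lemma 8.1 therefore gives

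$$
\limsup_{N\to\infty}\mathbb E_N[\partial\phi]\le\sqrt{n+1}\,\big|C_X^{-1/2}\theta\big|.
$$

From $\mathbb E_N[\partial W_N]=0$ we get $|b|\le\mathbb E_N[\partial\phi]+o(1)$. Consequently,

$$
\|\tilde f_N(\cdot+\tilde\theta)-\tilde f_N\|_{L^1}\le\mathbb E_N|\partial W_N|\le2\,\mathbb E_N[\partial\phi]+o(1).
$$

Let $N\to\infty$ and integrate out $t$. ∎

**Proof of Proposition 4.5.** Let $f$ be the density of $X=(U,V)$. Let $\iota\colon\mathbb R^k\to\mathbb R^n$ be the inclusion of the first factor, and abbreviate $x+\iota b$ to $x+b$. The function

$$
\rho(b)=\mathbb P[X+b\in K]=\int\min\{f(x),f(x+b)\}\,dx,\qquad b\in\mathbb R^k,
$$

is log-concave. Put $\rho_s=\rho*\gamma_s$ and $D(s)=-\log\rho_s(0)$. We must show that $D(s)\le\kappa\sqrt{nks}$. Theorem 4.4 gives $1-\rho(b)\le\sqrt{n+1}\,|b|$, so $D(s)=O(\sqrt s)$ as $s\to0$.

*Step 1: a family of tilted laws.* Fix $s$, and put $\Phi=-\log\rho_s\ge0$ and $p=\nabla\Phi$. For $a\in\mathbb R^k$, let $\mathbb E_a$ refer to a pair $(X,B)$ with the log-concave density

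$$
f(x)\,\mathbf 1_K(x+b)\,\gamma_s(a-b)/\rho_s(a).
$$

Bars denote centring under this law. The $a$-gradient of the log-density is $\bar B/s$, and $\nabla^2\Phi=I/s-\mathbb E_a[\bar B\otimes\bar B]/s^2$. Since $\Phi$ is convex,

$$
0\le\nabla^2\Phi\le I/s,\qquad\mathbb E_a[\bar B\otimes\bar B]\le sI. \tag{8.1}
$$

Under this law $X$ has the log-concave density

$$
f_a(x)=e^{\Phi(a)}f(x)H(x+a)\le e^{\Phi(a)}f(x),\qquad H(x)=\int\mathbf 1_K(x+b)\gamma_s(b)\,db .
$$

Let $C_a$ be the covariance of $f_a$, and put $\Theta=\Theta(a)=(I+\iota^*C_a^{-1}\iota)^{-1}\le I$.

*Step 2: a gradient bound.* For $\theta\in\mathbb R^k$ we have $-p\cdot\theta=\int e^{\Phi(a)}f(x)\,\partial_\theta H(x+a)\,dx$. In the interior of $K$, the density $f$ is locally constant in $u$, so the integrand equals $\partial_\theta f_a$. Fatou's lemma and Theorem 4.4, applied to $f_a$, give $|p\cdot\theta|\le2\sqrt{n+1}\,|C_a^{-1/2}\iota\theta|$. Taking $\theta=\Theta p$, we obtain

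$$
|\Theta p|^2\le p\cdot\Theta p\le4(n+1). \tag{8.2}
$$

*Step 3: from the gradient to the Hessian.* Put $R=\Theta\iota^*C_a^{-1}\bar X$, which has covariance $\Theta-\Theta^2$. Differentiating in $a$ gives $\partial_iC_a=\mathbb E_a[\bar X\otimes\bar X\,\bar B_i]/s$, and so $\partial_i\Theta=\mathbb E_a[R\otimes R\,\bar B_i]/s$. Hence

$$
\operatorname{div}(\Theta p)=\operatorname{tr}(\Theta\nabla^2\Phi)+\tfrac1s\,\mathbb E_a\big[(p\cdot R)(R\cdot\bar B)\big]. \tag{8.3}
$$

By (8.1), the vectors $R\pm\bar B/\sqrt s$ are centred and log-concave in $\mathbb R^k$, with covariance at most $4I$. Polarisation and (A.1) show that $R\cdot\bar B$ has variance at most $\kappa ks$. By (8.2), $p\cdot R$ is centred with variance at most $4(n+1)$. So the last term of (8.3) is at most $\kappa\sqrt{nk/s}$ in absolute value.

Now let $\langle\cdot\rangle$ denote the average over $a$ with respect to the probability density $e^{-\Psi}=\rho_s\gamma_s/\rho_{2s}(0)$. By (8.1), $\langle|\nabla\Psi|^2\rangle=\langle\operatorname{tr}\nabla^2\Psi\rangle\le2k/s$. The field $\Theta p$ and its divergence are bounded, so

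$$
\langle\operatorname{div}(\Theta p)\rangle=\langle\Theta p\cdot\nabla\Psi\rangle\le\kappa\sqrt{nk/s}.
$$

It follows that

$$
\langle\operatorname{tr}(\Theta\nabla^2\Phi)\rangle\le\kappa\sqrt{nk/s}. \tag{8.4}
$$

*Step 4: $\Theta$ has few small eigenvalues.* Let $\kappa_0$ be the constant in Theorem A.1 and put $\delta_0=e^{-8}/(2\pi e\kappa_0^2)$. Suppose that $C_a$ has exactly $j\ge1$ eigenvalues below $\delta_0$, and consider the marginal of $f_a$ on the span of their eigenvectors.

Since $f_a\le e^{\Phi(a)}f$ and $f$ is isotropic, this marginal is bounded by $e^{\Phi(a)}\kappa_0^j$. Its entropy is thus at least $-\Phi(a)-j\log\kappa_0$. By comparison with a Gaussian, its entropy is at most $\frac j2\log(2\pi e\delta_0)=-4j-j\log\kappa_0$. Hence $j\le\Phi(a)/4$, which also holds if $j=0$.

By interlacing, $\iota^*C_a^{-1}\iota$ has at most $j$ eigenvalues above $1/\delta_0$. So $I\le(1+1/\delta_0)\Theta+\Pi$ for an orthogonal projection $\Pi$ of rank at most $\Phi(a)/4$. With (8.1) this gives

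$$
\operatorname{tr}\nabla^2\Phi\le\kappa\operatorname{tr}(\Theta\nabla^2\Phi)+\frac{\Phi}{4s}. \tag{8.5}
$$

*Step 5: a differential inequality.* Jensen's inequality gives $\langle\Phi\rangle\le\log\langle e^\Phi\rangle=D(2s)$. The heat equation and $\rho_{2s}=\rho_s*\gamma_s$ give $2D'(2s)=\langle\operatorname{tr}\nabla^2\Phi-|p|^2\rangle$. Combining these facts with (8.4) and (8.5), and renaming $2s$ as $s$, we get

$$
sD'(s)\le\kappa\sqrt{nks}+\tfrac14D(s).
$$

Equivalently, $(s^{-1/4}D)'\le\kappa\sqrt{nk}\,s^{-3/4}$. Since $s^{-1/4}D(s)\to0$ as $s\to0$, integration proves the claim. ∎

**Proof of Theorem 4.6.** Put $n=k+m$. Replacing $U$ by $\Lambda^{-1/2}(U-\mathbb E^{\mathsf A}[U|V])$ and standardising $V$ multiplies both sides by the same factor. We may thus assume that $f$ is isotropic.

A log-concave integrable function $g$ on $\mathbb R$ with $\int g>0$ satisfies $\liminf_{\epsilon\downarrow0}\epsilon^{-1}\|g(\cdot+\epsilon)-g\|_{L^1}\ge2\sup g$. For $k=1$, the bound $\sqrt{n+1}=\sqrt{m+2}$ therefore follows from Theorem 4.4 and Fatou's lemma.

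Let $k\ge2$, and let $(U,V,T)$ have density $e^{-t}\mathbf 1_K$, where $K=\{(u,v,t):f(u,v)\ge e^{-t}\}$. Consider the log-concave function

$$
\rho(b)=\mathbb P[(U+b,V,T)\in K]=\iint\min\{f(u,v),f(u+b,v)\}\,du\,dv .
$$

*Step 1: a lower bound for $\int\rho$.* Rotate $\mathbb R^k$ so that $U'=(U_2,\dots,U_k)$ is uncorrelated with $T$. Proposition 4.5 then applies, in dimension $n+1$, to $U'$ and a standardised version of $(U_1,V,T)$. With $s=(k-1)/(n+1)$ it gives

$$
\int_{\mathbb R^{k-1}}\rho(0,b')\,db'\ge(2\pi s)^{(k-1)/2}e^{-\kappa(k-1)}\ge(ck/n)^{(k-1)/2}.
$$

Theorem 4.4, applied to $f$, gives $\rho(b_1,0)\ge1-\sqrt{n+1}\,|b_1|$. Hence $\int\rho(b_1,0)\,db_1\ge(n+1)^{-1/2}$. Since $\rho\le1$ is log-concave, $\rho(b_1/2,b'/2)\ge\rho(b_1,0)\rho(0,b')$. Using $\sqrt k\le2^k$, we conclude that

$$
\int_{\mathbb R^k}\rho\ \ge\ (ck/n)^{k/2}. \tag{8.6}
$$

*Step 2: a moment comparison in the manner of Berwald (1947).* Let $K_{v,t}=\{u:(u,v,t)\in K\}$. For $y\ge0$ put

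$$
G(y)=\iint e^{-t}\,\mathbf 1\big\{K_{v,t}\ne\emptyset,\ |K_{v,t}|^{1/k}\ge y\big\}\,dv\,dt .
$$

By the Brunn–Minkowski inequality and Prékopa's theorem, $G$ is log-concave. Fubini's theorem gives

$$
G(0)=\int\sup_uf\,dv,\qquad\int_0^\infty ky^{k-1}G\,dy=1,\qquad\int_0^\infty2ky^{2k-1}G\,dy=\int\rho .
$$

Choose $\ell>0$ with $G(0)\,k!\,\ell^k=1$. The difference $G(y)-G(0)e^{-y/\ell}$ has zero integral against $y^{k-1}$. By log-concavity it changes sign at most once, from positive to negative. Its integral against $y^{2k-1}$ is therefore non-positive, that is,

$$
\int\rho\le G(0)\,(2k)!\,\ell^{2k}\le4^k/G(0).
$$

Together with (8.6), this proves the theorem. ∎

**Proof of Theorem 4.1.** *Step 1: reductions.* Replace $U$ by its projection onto $F\cong\mathbb R^k$. We may assume that $\det\Lambda>0$. Keeping only $Y_1,\dots,Y_N$ can only increase $\Lambda$ and decrease $d$, and the resulting $M$ converges to the original one by the martingale convergence theorem. So we may assume that $\dim\mathcal F<\infty$.

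Adjoin to $V_0$ all $Y_i$ with $\lambda_i>1$, discard affinely redundant coordinates, and call the result $V_1$. Then $\dim V_1\le2d$. Write $Y=S+Z\in\mathbb R^N$ for the remaining observations, with $S$ centred. The triple $(U,V_1,S)$ is log-concave and independent of $Z$, and

$$
C_S\le I,\qquad\mathbb E|S|^2\le2d .
$$

Finally, apply a linear map to $U$ so that $\Lambda=I$. Let $\pi(u\,|\,v_1,y)$ be the conditional density of $U$ given $(V_1,Y)$, chosen to be a probability density in $u$ for every $(v_1,y)$.

*Step 2: simulating $Y$ from few measurements.* Put $q=\lceil4d\rceil+1$ and $\sigma^2=q-\mathbb E|S|^2\ge q/2$. Let $G\in\mathbb R^{q\times N}$ and $\xi\in\mathbb R^q$ have standard Gaussian entries, independent of each other and of everything else. Define

$$
V_2=GS+\sigma\xi,\qquad Y'=G^*V_2/|V_2| .
$$

With $\varrho^2=|S|^2+\sigma^2$ we have $|V_2|=\varrho\chi$, where $\chi^2$ is chi-squared with $q$ degrees of freedom and independent of $S$. Gaussian conditioning of the rows of $G$ shows that, given $(U,V_1,S,V_2)$,

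$$
Y'\sim\mathcal N\big(\chi S/\varrho,\ I-S\otimes S/\varrho^2\big),\qquad\text{whereas}\qquad Y\sim\mathcal N(S,I).
$$

These laws differ only along $S$. The relative entropy of the second with respect to the first is at most

$$
\frac{|S|^2}{2\sigma^2}\big(1+(\varrho-\chi)^2\big).
$$

We have $\mathbb E(\chi-\sqrt q)^2\le2$ and $|S|^2(\varrho-\sqrt q)^2\le(\varrho^2-q)^2$. The last quantity has mean $\operatorname{Var}|S|^2$, which is at most $\kappa q$ by (A.1). By the chain rule and the data processing inequality,

$$
\operatorname{KL}\big(\operatorname{Law}(U,V_1,Y)\,\big\|\,\operatorname{Law}(U,V_1,Y')\big)\le\kappa. \tag{8.7}
$$

*Step 3: the linear error in the simulated model.* For fixed $G$, let $\Lambda_G$ be the error covariance of the LCE of $U$ given $(V_1,V_2)$. Write

$$
U-\mathbb E^{\mathsf A}[U|V_1,Y]=R_0+AZ,
$$

where $A$ is a matrix and $R_0$ is a centred affine function of $(U,V_1,S)$. The orthogonality relations of the LCE give

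$$
C_{R_0U}=I,\qquad C_{R_0V_1}=0,\qquad C_{R_0S}=-A,\qquad C_{R_0}+AA^*=I .
$$

For fixed $G$, the vector $R_G=R_0+AG^*\xi/\sigma$ is thus uncorrelated with $(V_1,V_2)$. Its cross-covariance with $U-\mathbb E^{\mathsf A}[U|V_1,V_2]$ is $I$. The matrix Cauchy–Schwarz inequality gives

$$
\Lambda_G^{-1}\le C_{R_G}=C_{R_0}+AG^*GA^*/\sigma^2 .
$$

Since $\mathbb E[G^*G]=qI\le2\sigma^2I$, we obtain $\mathbb E\operatorname{tr}\Lambda_G^{-1}\le2k$.

*Step 4: conclusion.* For fixed $G$, the vector $(U,V_1,V_2)$ has a log-concave density $f_G$, and $Y'$ is a function of $V_2$. Also $k+\dim V_1+q\le6(k+d)$. By Theorem 4.6 and the arithmetic–geometric mean inequality,

$$
\mathbb E\big[\pi(U|V_1,Y')\,\big|\,G\big]\le\int\sup_uf_G\le\Big(\kappa\,\frac{k+d}{k}\cdot\frac{\operatorname{tr}\Lambda_G^{-1}}{k}\Big)^{k/2}.
$$

Jensen's inequality and Step 3 give $\mathbb E[\pi(U|V_1,Y')^{1/k}]\le\kappa\sqrt{1+d/k}$. By (8.7) and the Donsker–Varadhan inequality,

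$$
\tfrac1k\,\mathbb E\log\pi(U|V_1,Y)\le\kappa+\log\mathbb E\big[\pi(U|V_1,Y')^{1/k}\big]\le\kappa+\tfrac12\log(1+d/k).
$$

Gaussians maximise entropy for given covariance, and $\log\det$ is concave. Hence the left side is at least $-\kappa-\frac1{2k}\log\det M$. Rearranging proves the theorem. ∎

**Proof of Corollary 4.2.** Let $\epsilon_k=ck/(k+d)$, with $c$ from Theorem 4.1. The compact self-adjoint operator $\epsilon_k\Lambda-M$ has fewer than $k$ positive eigenvalues. Otherwise, the span $F$ of $k$ corresponding eigenvectors would satisfy $\det M_F<\epsilon_k^k\det\Lambda_F$. The orthogonal complement of the eigenvectors with positive eigenvalue is the subspace required in (b). The case $k=1$, with (1.1), gives the first part of (a).

For (c), take $k=\lceil r/2\rceil$ and let $P$ be the projection onto that subspace. Then

$$
\operatorname{tr}M\ge\epsilon_k\operatorname{tr}(P\Lambda P)\ge\epsilon_k\big(\operatorname{tr}\Lambda-(k-1)\|\Lambda\|\big)\ge\tfrac12\epsilon_k\operatorname{tr}\Lambda .
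$$

For the second part of (a), it suffices to treat scalar $U$ such that $(U,V)$ has a density. A probability density on $\mathbb R$ with maximum $h$ has variance at least $1/(12h^2)$. Jensen's inequality and Theorem 4.6 then give

$$
M\ge\tfrac1{12}\Big(\int\sup_uf\,dv\Big)^{-2}\ge\frac{\Lambda}{12(m+2)}. \qquad∎
$$

**Proof of Proposition 4.3.** Divide $k+m$ independent standard exponential variables into $k$ blocks of sizes $n_i\ge\lfloor(k+m)/k\rfloor$. Let $U_i$ be the sum of block $i$ divided by $\sqrt{n_i}$. Let $V$ consist of the $m$ differences of consecutive variables within blocks. Then $C_U=I$ and $C_{UV}=0$, so $\Lambda=I$.

Each $U_i$ equals $\sqrt{n_i}$ times the minimum of its block, plus a function of $V$. By lack of memory, the block minima are independent of each other and of $V$, and they are exponential with rates $n_i$. Hence $M=\operatorname{diag}(1/n_i)$. ∎

**Proof of Corollaries 5.1 and 5.3.** For $U=S$ we have $\Lambda=C_S(I+C_S)^{-1}$. So $\operatorname{tr}\Lambda=d$ and $\|\Lambda\|\le1$, whence $r\ge d$. Corollary 5.1 follows from Corollary 4.2(c).

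By Guo et al. (2005, Theorem 8), for any signal of finite mean energy, the integrated error of the optimal causal filter equals

$$
\int_0^1\mathbb E\big\|S-\mathbb E[S\,|\,\sqrt a\,S+Z]\big\|_{L^2[0,T]}^2\,da .
$$

Apply this also to a Gaussian process with the same mean and covariance as $S$. For that process the optimal estimators are affine, and the errors of affine estimators depend only on the first two moments. Hence the same identity holds for the best affine filter of $S$, with $\mathbb E^{\mathsf A}$ in the integrand. Corollary 5.1, applied to $\sqrt a\,S$, compares the two integrands. ∎

## Appendix A. Technical Results

We use the following two theorems as stated.

**Theorem A.1 (Slicing; Klartag and Lehec, 2025a).** There is a universal $\kappa_0$ such that every isotropic log-concave density on $\mathbb R^n$ is bounded by $\kappa_0^n$.

**Theorem A.2 (Thin shell; Klartag and Lehec, 2025b, Theorem 1.1).** If $X$ is isotropic and log-concave in $\mathbb R^n$, then $\operatorname{Var}|X|^2\le\kappa n$.

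It follows that every centred log-concave $X$ in $\mathbb R^n$ satisfies

$$
\operatorname{Var}|X|^2\le\kappa\,\|C_X\|\operatorname{tr}C_X. \tag{A.1}
$$

Indeed, let $a_1\ge a_2\ge\cdots$ be the nonzero eigenvalues of $C_X$, followed by zeros, and let $X_i$ be the standardised principal components. Then $|X|^2=\sum_l(a_l-a_{l+1})\sum_{i\le l}X_i^2$. Its standard deviation is at most $\kappa\sum_l(a_l-a_{l+1})\sqrt l$, and this is at most $\kappa(a_1\operatorname{tr}C_X)^{1/2}$ by the Cauchy–Schwarz inequality.

In the rest of this appendix, $\mu=e^{-W}dx$ is a centred probability measure on $\mathbb R^n$, with $W$ smooth and $\varepsilon I\le\nabla^2W\le\varepsilon^{-1}I$. The symbol $\mathbb E$ denotes integration against $\mu$, and repeated indices are summed.

For a vector field $\xi$ put $\operatorname{div}_\mu\xi=\operatorname{div}\xi-\nabla W\cdot\xi$. On matrices this operator acts column by column. The rule $\partial_b\operatorname{div}_\mu\xi=\operatorname{div}_\mu\partial_b\xi-(\nabla^2W\xi)_b$ and integration by parts give Bochner's identity

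$$
\mathbb E[\operatorname{div}_\mu\xi\,\operatorname{div}_\mu\zeta]=\mathbb E[\nabla^2W\,\xi\cdot\zeta]+\mathbb E[\partial_b\xi_a\,\partial_a\zeta_b] \tag{A.2}
$$

for smooth fields that are constant outside a compact set.

**Lemma A.3 (Moment map).** There is a smooth, bounded field $\tau$ of positive definite symmetric matrices such that $\operatorname{div}_\mu\tau=-x$ and $\Gamma_{ijk}:=\tau_{kl}\partial_l\tau_{ij}$ is symmetric in all its indices.

**Proof.** This is the kernel of Fathi (2019, Theorem 2.3 and Corollary 2.4). We spell out the passage from compact to full support.

Let $\mu_R$ be $\mu$ conditioned on a ball of radius $R$ and recentred. By Berman and Berndtsson (2013) and Klartag (2014), there is a smooth convex $\psi_R$ on $\mathbb R^n$ whose gradient pushes $e^{-\psi_R}dy$ forward to $\mu_R$, with $b_R:=\sup\|\nabla^2\psi_R\|<\infty$. The contraction theorem of Caffarelli (2000) gives $b_R\le(b_R/\varepsilon)^{1/2}$, so $b_R\le1/\varepsilon$.

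Translate so that $\nabla\psi_R(0)=0$. The Legendre transform $\varphi_R$ of $\psi_R-\psi_R(0)$ is convex and non-negative, and it vanishes at $0$. Thus

$$
\int\varphi_R\,d\mu_R\le\int x\cdot\nabla\varphi_R\,d\mu_R=\int y\cdot\nabla\psi_R\,e^{-\psi_R}dy=n .
$$

By convexity, $\varphi_R$ is bounded on the unit ball uniformly in large $R$. This means that $\psi_R(y)-\psi_R(0)\ge|y|-b$, with $b$ independent of $R$. A subsequence of the $\psi_R$ therefore converges locally in $C^1$ to a convex $\psi$ with $\nabla^2\psi\le I/\varepsilon$, and $\nabla\psi$ pushes $e^{-\psi}dy$ forward to $\mu$.

Both densities are positive on $\mathbb R^n$. Repeated use of the regularity theory for optimal maps (Cordero-Erausquin and Figalli, 2019) shows that $\nabla\psi$ is a smooth diffeomorphism. Put $\tau=\nabla^2\psi\circ(\nabla\psi)^{-1}$. Then $\Gamma=\nabla^3\psi\circ(\nabla\psi)^{-1}$, and integration by parts in $y$ gives $\operatorname{div}_\mu\tau=-x$. ∎

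Define the symmetric elliptic operator

$$
L\eta=\operatorname{div}_\mu(\tau\nabla\eta)=\operatorname{tr}(\tau\nabla^2\eta)-x\cdot\nabla\eta .
$$

**Lemma A.4 (Tensor estimate; after OpenAI, 2026a).** For $\eta\in C_c^\infty$ put $H=\nabla^2\eta$, $\Sigma=\tau H\tau$ and $w=\tau\nabla(L+1)\eta$, and let $J_{ja}=\partial_aw_j$. Then $\operatorname{div}_\mu\Sigma=w$ and

$$
\mathcal A:=\mathbb E\operatorname{tr}\big(\Sigma\,\nabla^2W\,\Sigma\,\tau^{-1}\big)\le\mathbb E\operatorname{tr}J^2 .
$$

**Proof.** Put $B=\tau H$ and $z=\operatorname{div}_\mu B$. Direct differentiation gives

$$
\partial_j(L+1)\eta=z_j+H_{ia}\partial_j\tau_{ia},\qquad(\operatorname{div}_\mu\Sigma)_b=\tau_{bj}z_j+H_{ia}\Gamma_{iab}.
$$

So $\operatorname{div}_\mu\Sigma=w$. We now compute $\mathcal A$ in two ways.

First, apply (A.2) to the $j$th columns of $B$ and $\Sigma$, and sum over $j$. Since $\mathbb E[z\cdot w]=-\mathbb E\operatorname{tr}(BJ)$,

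$$
\mathcal A=-\mathbb E[\operatorname{tr}(BJ)+I_1],\qquad I_1=\partial_bB_{aj}\,\partial_a\Sigma_{bj}. \tag{A.3}
$$

Second, differentiate $\operatorname{div}_\mu\tau=-x$ and multiply by $\tau$. By the symmetry of $\Gamma$,

$$
\tau\,\nabla^2W\,\tau=L\tau+\tau-Q,\qquad Q_{ij}=\partial_l\tau_{ik}\,\partial_k\tau_{lj}.
$$

Pairing this with $H\tau H$ and integrating by parts gives

$$
\mathcal A=\mathbb E[\operatorname{tr}B^2-I_2],\qquad I_2=\Gamma_{ijl}\,\partial_l(H\tau H)_{ij}+\operatorname{tr}(QH\tau H). \tag{A.4}
$$

The scalars $I_1$ and $I_2$ are invariant under linear changes of coordinates. To evaluate them at a point, we may thus assume that $\tau=I$ there. Put $T=\nabla^3\eta$, $P_{abj}=\Gamma_{abi}H_{ij}$ and $P'_{abj}=P_{ajb}$. Then $\partial_bB_{aj}=(P+T)_{abj}$ and $\partial_a\Sigma_{bj}=(P+T+P')_{abj}$. Expanding,

$$
I_1=|P+T|^2+\langle P,P'\rangle+\langle T,P\rangle,\qquad I_2=2\langle T,P\rangle+\langle P,P'\rangle+|P|^2 .
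$$

Hence $2I_1-I_2=2|P+T|^2-\frac12|P-P'|^2$. This is non-negative, because $T$ is symmetric and so $P-P'=(P+T)-(P+T)'$.

Subtracting (A.4) from twice (A.3) now gives

$$
\mathcal A\le\mathbb E[-2\operatorname{tr}(BJ)-\operatorname{tr}B^2]=\mathbb E[\operatorname{tr}J^2-\operatorname{tr}(B+J)^2].
$$

The matrices $B\tau$ and $J\tau$ are symmetric, the latter by the symmetry of $\Gamma$. Therefore $\operatorname{tr}(B+J)^2\ge0$. ∎

**Lemma A.5.** The closure of $\{L(L+1)\eta:\eta\in C_c^\infty\}$ in $L^2(\mu)$ contains every function orthogonal to the affine functions.

**Proof.** Let $F\in L^2(\mu)$ be orthogonal to this range. We must show that $F$ is affine. By elliptic regularity $F$ is smooth, and $G=(L+1)F$ satisfies $LG=0$.

Write $|\xi|_\tau^2=\tau\xi\cdot\xi$, and $\|\cdot\|_2$ for the norm of $L^2(\mu)$. Let $\chi=\chi_0(\cdot/R)$ with $R\ge1$, where $\chi_0\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ on the unit ball. Since $\tau$ is bounded, $|\nabla\chi|_\tau\lesssim1/R$ and $|L\chi|\lesssim\mathbf 1\{|x|\ge R\}$, with constants independent of $R$. For smooth $g$ and $\zeta\in C_c^\infty$,

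$$
\mathbb E|\nabla(\zeta g)|_\tau^2=\mathbb E[g^2|\nabla\zeta|_\tau^2]-\mathbb E[\zeta^2g\,Lg]. \tag{A.5}
$$

With $g=G$ and $\zeta=\chi^3$ this gives $\|\chi^3|\nabla G|_\tau\|_2\lesssim\|\chi^2G\|_2$. Therefore

$$
\|\chi^2G\|_2^2=\mathbb E\big[F\,(L+1)(\chi^4G)\big]=\mathbb E\big[F\,(\chi^4G+G\,L\chi^4+8\chi^3\,\tau\nabla\chi\cdot\nabla G)\big]\lesssim\|F\|_2\,\|\chi^2G\|_2 .
$$

So $G\in L^2(\mu)$. Now (A.5) with $\zeta=\chi$ and $R\to\infty$ shows that $G$ is constant. Subtracting this constant from $F$, we may assume that $(L+1)F=0$.

By (A.5) with $g=F$, we have $|\nabla F|_\tau\in L^2(\mu)$. For $\eta=\chi F$ it follows that $(L+1)\eta=F\,L\chi+2\tau\nabla\chi\cdot\nabla F\to0$ in $L^2(\mu)$, while $L\eta$ stays bounded. The identity $\operatorname{div}_\mu\Sigma=w$ from Lemma A.4 gives

$$
\mathbb E\operatorname{tr}\big((\tau\nabla^2\eta)^2\big)=-\mathbb E[w\cdot\nabla\eta]=\mathbb E[L\eta\,(L+1)\eta]\to0 .
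$$

Hence $\nabla^2F=0$. ∎
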